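\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathrm D}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dbcoh}[1]{\D^{\mathrm b}(\operatorname{coh}#1)}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\bx}{\mathbf x}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\title[Tilting bundles on invertible hypersurfaces]{Every maximally-graded invertible hypersurface admits a tilting bundle}
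\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quotient of an invertible hypersurface by its maximal diagonal symmetry group always carries a tilting vector bundle. This answers a question of Lekili and Ueda. Their original conjecture, disproved by Favero, Kaplan and Kelly, therefore becomes true once line bundles are replaced by vector bundles.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. A \emph{chain} and a \emph{loop} are, respectively, polynomials
\[
x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n},\qquad
x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}x_1
\]
with $a_i\ge1$. By an \emph{invertible polynomial} we mean a sum $w$ of chains and loops in disjoint variables which has an invertible exponent matrix, positive weights, and an isolated critical point at the origin. When $w$ has no monomial $x_ix_j$ with $i\ne j$, the last three conditions already force this shape \cite{KS92}.

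Let $\Gamma_w$ be the group of all diagonal matrices that rescale $w$. For $n\geq2$ it defines a smooth proper Deligne--Mumford stack
\[
X_w:=[(\{w=0\}\setminus 0)/\Gamma_w].
\]
Lekili and Ueda conjectured that some sum of line bundles on $X_w$ is a tilting object. Favero, Kaplan and Kelly \cite{FKK20a} disproved this with the cubic
\begin{equation}\label{cubic}
w=x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1 .
\end{equation}
The revised version of \cite{LU18} retains the underlying problem.

\begin{question}[{\cite[\S1.4]{LU18}}]\label{question}
Does $\dbcoh{X_w}$ have a tilting object for every invertible polynomial $w$?
\end{question}

We show that it does, and that the object can be taken locally free.

\begin{theorem}\label{main}
For every invertible polynomial $w$ in at least two variables, $X_w$ has a tilting vector bundle. In particular, $X_w$ is derived equivalent to a finite-dimensional algebra.
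\end{theorem}

\subsection{Relation to current literature and mirror symmetry}

For Brieskorn--Pham polynomials, line bundles suffice \cite{GL87,IU12,HIMO}, and in three variables they give the canonical algebras. To our knowledge, Question~\ref{question} was open even for \eqref{cubic}. The toric analogue of the original conjecture is King's conjecture, which also fails \cite{HP06,Efi14}. For rational surfaces, Hille and Perling \cite{HP14} obtained tilting bundles of higher rank by universal extensions, and our last step is of the same kind.

Mirror symmetry concerns the graded singularity category $\D(w)$. It has a full exceptional collection \cite{FKK20b}, which can be chosen strong for chains \cite{HO18} and for $n\le3$ \cite{Kra19}. Outside the Calabi--Yau case, Orlov's theorem \cite{Orl09} does not by itself carry a tilting object from $\D(w)$ to $X_w$. We use instead a \emph{silting} object of $\D(w)$, whose morphisms to the residue field lie in a prescribed range of degrees. This range forces a silting object on $X_w$ to be a vector bundle, and a vector bundle has no negative self-extensions.

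The construction builds on two earlier ideas. The Koszul factorizations $E_u$ below were used for chains by Aramaki and Takahashi \cite{AT19}. Comparing two invertible polynomials by variation of GIT with an auxiliary variable is due to Favero, Kaplan and Kelly \cite{FKK20b}; see also \cite{PV21}. What we add is control of cohomological degrees through such a comparison.

\subsection{Plan of Paper}

Section~\ref{sec:silting} defines adapted silting objects. Section~\ref{sec:bundle} turns them into tilting bundles and reduces their existence to a single chain or loop. Section~\ref{sec:digits} describes the grading group by digits. Section~\ref{sec:remove} compares a chain or loop with one that is shorter by two, and Section~\ref{sec:construct} carries out the resulting induction.

\section{Adapted silting objects}\label{sec:silting}

We first fix notation and state the property of $\D(w)$ that we will prove.

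\subsection{The category $\D(w)$}

Let $S=\C[x_1,\dots,x_n]$ and $R=S/(w)$, graded by the character group $L$ of $\Gamma_w$. We write $x_i$ also for the degree of $x_i$, and $c$ for the degree of $w$. Put $x_J=\sum_{j\in J}x_j$ and $\bx=x_1+\dots+x_n$. We write $u\le v$ if $v-u$ is the degree of a monomial, and $M\tw\ell=M(-\ell)$.

The category $\D(w)=\D^{\mathrm b}(\operatorname{gr}R)/\operatorname{perf}$ is the homotopy category of graded matrix factorizations of $w$. In it $\tw c=[-2]$, and the partial derivatives of $w$ act by zero. It is Krull--Schmidt, has finite-dimensional $\Hom^*$, and is split-generated by the objects $\C\tw\ell$.

We use Kn\"orrer periodicity in the following form (\cite[Theorem 1.2]{Hir17}, and \cite{Shi12} when $w_1=0$). Suppose a potential equals $x\gamma+w_1$, where the variable $x$ occurs in neither $\gamma$ nor $w_1$, and $\{\gamma=0\}$ is smooth. Then its graded factorization category is equivalent to that of $w_1$ on $\{x=\gamma=0\}$. The equivalence sends a module $M$ killed by $x$ to $M\otimes^{\mathbf L}_SS/(\gamma)$.

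\subsection{Silting objects}

An \emph{extension} of objects always means a finite iterated extension. We write $\tw{\mathcal X}^{\le}$, respectively $\tw{\mathcal X}^{\ge}$, for the closure of $\mathcal X$ under extensions, summands and $[1]$, respectively $[-1]$. A split-generator $T$ is \emph{silting} if $\Hom^{>0}(T,T)=0$. Put
\[
U_T=\{M\mid \Hom^{>0}(T,M)=0\},\qquad V_T=\{M\mid \Hom^{<0}(T,M)=0\}.
\]
Then $U_T=\tw T^{\le}$ by \cite{AI12}. The following gluing lemma is standard.

\begin{lemma}\label{glue}
Let $\mathcal T$ be a Krull--Schmidt triangulated category with finite-dimensional $\Hom^*$.
\begin{enumerate}
\item If $\mathcal T=\tw{\mathcal A,\mathcal B}$ is a semi-orthogonal decomposition with silting objects $T_{\mathcal A}$ and $T_{\mathcal B}$, then $T_{\mathcal B}$ is a summand of a silting object $T$ with $U_T=\tw{T_{\mathcal A},T_{\mathcal B}}^{\le}$.
\item Let $\cR$ be generated by an exceptional collection $\nabla$. Let $i^!\colon\mathcal T\to\cR$ be right adjoint to the inclusion, and let $\pi\colon\mathcal T\to\mathcal T/\cR$ be the quotient. If $\bar T$ is silting in $\mathcal T/\cR$, there is a silting object $T$ with
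\begin{align*}
U_T&=\{M\mid \Hom^{<0}(M,\nabla)=0,\ \pi M\in U_{\bar T}\},\\
V_T&=\{M\mid i^!M\in\tw\nabla^{\ge},\ \pi M\in V_{\bar T}\}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the largest $j\ge1$ with $\Hom^j(T_{\mathcal A},T_{\mathcal B})\ne0$, and replace $T_{\mathcal A}$ by the fibre of the universal map to a sum of copies of $T_{\mathcal B}[j]$. This lowers $j$. On repeating, we reach an object of $\tw{T_{\mathcal A},T_{\mathcal B}}^{\le}$ with no positive-degree maps to $T_{\mathcal A}\oplus T_{\mathcal B}$. Add $T_{\mathcal B}$ to it.

(2) Let $\Delta$ be the dual collection, with $\Hom^*(\Delta_i,\nabla_j)=\C^{\delta_{ij}}$. Each $M\in\cR$ is an extension of the objects $\Hom^*(M,\nabla_i)^\vee\otimes\Delta_i$, and also of the objects $\Hom^*(\Delta_i,M)\otimes\nabla_i$. Apply (1) repeatedly to the $\Delta_i$ and to $\bar T\in{}^\perp\cR$.
\end{proof}

A \emph{height} is an order-preserving function $h\colon L\to\Z$ with $h(\ell+c)=h(\ell)+1$. Its level sets are finite, and $h(\ell+v)\le h(\ell)+1$ whenever $v\le c$.

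\begin{definition}
A silting object $T\in\D(w)$ is \emph{adapted} to $h$ if the following holds for every $\ell\in L$.
\begin{enumerate}
\item If $h(\ell)=h(\ell+\bx)$, then $\Hom^*(T,\C\tw\ell)$ is one-dimensional and lies in degree $2h(\ell)$.
\item Otherwise, it lies in degrees $j$ with $2h(\ell)<j\le 2h(\ell+\bx)$.
\end{enumerate}
\end{definition}

\section{From $\D(w)$ to vector bundles on $X_w$}\label{sec:bundle}

In this section we show that an adapted silting object gives a tilting bundle. We then reduce its construction to one chain or loop.

\begin{proposition}\label{tobundle}
If $\D(w)$ has a silting object $T$ adapted to a height $h$, then $X_w$ has a tilting bundle. Its summands include $\mathcal O(-\ell)$ for all $\ell$ in $\Omega=\{\ell\mid h(\ell)<0<h(\ell+\bx)\}$.
\end{proposition}

\begin{proof}
Consider the upper sets $I=\{\ell\mid h(\ell)\ge0\}$ and $I'=I+c-\bx$, so that $\Omega=I'\setminus I$. Let $\mathcal D(A)\subset\D^{\mathrm b}(\operatorname{gr}R)$ consist of the complexes $M$ whose cohomology is supported in the degrees $A\subset L$ and which satisfy $\Hom^*(M,R\tw\ell)=0$ for $\ell\in I$. Orlov's truncation argument \cite[\S2]{Orl09}, applied to upper sets as in \cite{HIMO}, gives
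\[
\mathcal D(I)\cong\D(w),\qquad \mathcal D(I')\cong\dbcoh{X_w}.
\]
The first inverse is obtained by truncating a free resolution and then one of its dual. The second is $F\mapsto\bigoplus_{\ell\in I'}R\Gamma(F(\ell))$. Indeed, since $\omega_R=R(c-\bx)$, local duality turns the condition on $\Hom^*$ into the vanishing of local cohomology in degrees $I'$. Morphisms from $\mathcal D(I)$ to modules supported in $I$ are unchanged in $\D(w)$.

In a minimal free resolution of $M\in\mathcal D(I')$, the summands generated in $\Omega$ form a bounded subcomplex. Hence
\begin{equation}\label{sod}
\dbcoh{X_w}=\tw{\mathcal D(I\cap I'),\ \mathcal B},
\end{equation}
where $\mathcal B$ has the silting object $\bigoplus_{\ell\in\Omega}\mathcal O(-\ell)$. Inside $\D(w)$, the first component is the left orthogonal of the $\C\tw\ell$ with $\ell\in I\setminus I'$.

Each of these $\C\tw\ell$ has one-dimensional $\Hom^*(T,\C\tw\ell)$. So $\Hom^*(M,\C\tw\ell)$ counts the occurrences of one indecomposable summand of $T$ in a minimal twisted complex for $M$. Let $T_1$ be the sum of the remaining summands, shifted by $[-1]$. It is silting in $\mathcal D(I\cap I')$, and adaptedness gives
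\[
\Hom^{<0}(T_1,\C\tw\ell)=0\quad(\ell\in I),\qquad
\Hom^{\ge0}(T_1,\C\tw\ell)=0\quad(\ell\notin I').
\]
By the first equality, the minimal free resolution of $T_1$ lies in cohomological degrees $\le0$. Therefore the silting object $\mathcal E$ obtained from \eqref{sod} by Lemma~\ref{glue}(1) has no cohomology sheaves in positive degrees.

Let $F$ be a simple sheaf on $X_w$, and put $M=\bigoplus_{\ell\in L}H^0(F(\ell))$. Some $x_i$ acts invertibly on $M$, and some power $x_i^k$ lies in the Jacobian ideal. The inclusion $M_{I'}\subset M_{I'-kx_i}$ is isomorphic to multiplication by $x_i^k$, so it vanishes in $\D(w)$. Thus $M_{I'}[1]$ is a summand of the cokernel, which has finite length and is supported outside $I'$. The second equality now gives $\Hom^{>0}(T_1,M_{I'})=0$.

The component of the module $M_{I'}$ in $\mathcal B$ is a complex of free modules in degrees $\le0$. So both of its components lie in $U_{\mathcal E}$, and $\Hom^{>0}(\mathcal E,F)=0$. We conclude that $\Hom^*(\mathcal E,F)$ lies in degree zero for every $F$. Hence $\mathcal E$ is a vector bundle, and so it is tilting.
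\end{proof}

\begin{proposition}\label{atoms}
Suppose that adapted silting objects exist for chains and loops with all $a_i\ge2$. Then they exist for all invertible polynomials.
\end{proposition}

\begin{proof}
For a sum in disjoint variables, add the heights and take the exterior product of the silting objects. It is adapted by the K\"unneth formula.

It remains to treat a chain or loop with some $a_j=1$, by induction on $n$. Write $w=x_j\gamma+w_1$, where $\gamma=x_{j+1}+x_{j-1}^{a_{j-1}}$, or $\gamma=x_{j+1}$ if $j$ begins a chain. Loops of length two do not occur, since the weights are positive. Kn\"orrer periodicity identifies $\D(w)$ with the $L$-graded category of a chain or loop $\bar w$ in $n-2$ variables. If no variables remain, we take $\C$ as its silting object.

In the first case $L=\bar L$. In the second, $L$ is the disjoint union of the cosets $\bar L+ix_{j+1}$ for $0\le i<a_{j+1}$, and we translate the height and the silting object to each coset. Either way we get a height $h$ for $w$ and a basic silting object $\bar T$, adapted with $\bx-c$ in place of $\bx$. After a twist, the equivalence sends
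\[
\C\tw\ell\longmapsto\C\tw{\ell+x_j}\oplus\C\tw\ell[-1].
\]

Let $\Sigma$ consist of the $\C\tw{\ell'}$ with $h(\ell'-x_j)=h(\ell'+\bx-c)=0$. They give simple $\operatorname{End}(\bar T)$-modules. Mutate $\bar T$ at the corresponding summands \cite{AI12}, replacing them by the cones of their left approximations by the other summands. For the resulting silting object $T$, the class $V_T$ contains $V_{\bar T}$ and $\Sigma[1]$. The class $U_T$ contains every $M\in U_{\bar T}$ with $\Hom(M,\Sigma)=0$.

If $h(\ell)\ge0$, both displayed summands therefore lie in $V_T[-1]$. If $h(\ell+\bx)\le0$, the second lies in $U_{\bar T}[1]$ and the first in $U_{\bar T}$. A nonzero map from the first to $\C\tw{\ell'}\in\Sigma$ would require $\ell+x_j+x_J=\ell'+\frac{|J|}2c$ for a set $J$ of variables of $\bar w$. This gives $h(\ell'-x_j)\le h(\ell+\bx-c)<0$, a contradiction. So both summands lie in $U_T$. Since $\bx\ge c$, these two statements say that $T$ is adapted.
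\end{proof}

\section{Digits and Koszul factorizations}\label{sec:digits}

From now on, $w$ is a chain or loop with all $a_i\ge2$. We allow the loop $x_1^{a_1+1}$ of length one. Put
\[
x=x_n,\quad a=a_n,\quad p=x_{n-1},\quad \sigma=(a_{n-1}-1)p.
\]
We also use $p$ for the index $n-1$. Let $y=x_{n+1}$ be $x_1$ for a loop, and the constant $1$, of degree $0$, for a chain. The relations in $L$ are $m_i:=a_ix_i+x_{i+1}=c$. Split the indices into
\[
P=\{n,n-2,\dots\},\qquad N=\{n-1,n-3,\dots\}.
\]

\subsection{The height}

Let $\tilde L$ be defined by the relations $m_i=c$ for $i<n$ only. Then $L=\tilde L/\Z t$, where $t=c-ax-y$. Each $u\in\tilde L$ is uniquely $kc+\sum u_ix_i$ with $0\le u_i<a_i$ for $i<n$. We call the $u_i$ its \emph{digits} and $u_n$ its \emph{layer}. The \emph{box} is the union of the layers $0,\dots,a-1$. Notation such as $u_{<g}$ means $\sum_{i<g}u_ix_i$. Put
\[
\alpha=\sum_{j\in P}(a_j-1)x_j,\qquad \beta=\sum_{g\in N}(a_g-1)x_g,\qquad \delta=\alpha+\beta .
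\]
Telescoping in $\tilde L$ gives
\begin{equation}\label{tele}
\alpha_{>g}+t=\beta_{\ge g}+x_g-y\quad(g\in N),\qquad \alpha+t-c=\beta-x_1-y\quad(n\text{ odd}).
\end{equation}

Define $\lambda\colon\tilde L/\Z c\cong\Z$ by $\lambda(x_i)=(-1)^{n-i}a_1\cdots a_{i-1}$, and put $\Lambda=\lambda(x)$. As the digits in places $<i$ vary, $\lambda$ runs through $|\lambda(x_i)|$ consecutive integers. It is smallest for the digits of $\beta$ and largest for those of $\alpha$.

Let $\cF_1$ be the union of the layers $1,\dots,a-1$, and let
\[
\cF_0=\{u\mid\lambda(\beta-y)\le\lambda(u)<\lambda(\beta+x)\}.
\]
Since $\lambda(t)=-a\Lambda-\lambda(y)$, the set $\cF=\cF_0\cup\cF_1$ maps bijectively to $L$. The digits of an element of $L$ are those of its representative in $\cF$. For a chain, $\cF_0$ is layer $0$. For a loop of even length, it is layer $0$ without $\beta+\Z c$. For a loop of odd length, it is layer $0$ together with the \emph{extra elements} $kc+\beta-y$. To these we assign the digits of $\beta$, except that the first digit is $-1$.

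\begin{lemma}\label{height}
The function $h(u)=\min\{k\mid u\le kc+\delta\}$ is a height. It takes the value $k$ on each element $kc+\sum u_ix_i$ which is in the box or is extra.
\end{lemma}

\begin{proof}
We must show that $s-c\not\ge0$ when $s=\sum s_ix_i$ has $0\le s_i<a_i$, and when $s=\alpha+y$ in an odd loop. Otherwise there are integers $k_i$ with $\sum k_i=-1$ and $a_ik_i+k_{i-1}\ge-s_i$. Here $k_0=k_n$ for a loop and $k_0=0$ for a chain.

If $k_i<0$ and $s_i<a_i$, then $k_{i-1}\ge-k_i$. In the first case this gives $\sum k_i\ge0$. In the second, the same inequality holds for $i=1$ unless $k_1=-1$ and $k_n=0$. So these values must occur, and each positive $k_i$ must be followed by $-k_i$. As $s_i=0$ for even $i$, we get $k_2>0$, $k_3<0$, and so on up to $k_n<0$, a contradiction.
\end{proof}

We use one consequence constantly. If $u=kc+\sum v_ix_i$ in $L$, then $h(u)\ge k$ when all $v_i\ge0$, and $h(u)\le k$ when all $v_i<a_i$.

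Define the set $B(u)$ of \emph{borrows} by declaring $j\in B(u)$ when $u_j=0$ and $j-1\notin B(u)$. Here $j$ runs from $1$ to $n$ for a chain and from $2$ to $n$ for a loop. Put $f(u)=h(u)-|B(u)|$. Adding $\sum_{j\in B(u)}m_j$ to $u-\bx$ and to $u+y-\bx$ and inspecting coefficients gives
\begin{equation}\label{f}
h(u-\bx)\le f(u)\le h(u+y-\bx),\qquad\text{hence}\qquad f(u)\le f(u+y).
\end{equation}
The first inequality holds equally for the digit string of any element of the box.

Finally, let $w$ be a loop, $v$ an element of the box, $1\le g<n$ and $0\le b<a_1$. When $by$ is subtracted from $v_{\le g}$, the carries alternate in sign until they stop. Thus
\begin{equation}\label{carry}
v_{\le g}-by=qc+s+\epsilon x_{g+1},\qquad (q,\epsilon)\in\{(0,0),(0,-1),(-1,0),(-1,1)\},
\end{equation}
where $s=s_{\le g}$ lies in the box.

\subsection{Koszul factorizations}

For $G\subset N$, with complement $G^c$ in $\{1,\dots,n\}$, put
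\[
F_G(u)=S/(x_j:j\notin G)\,\tw{u-x_{G^c}}[\,|G|\,],\qquad E_u=F_N(u),\qquad K_u=F_\emptyset(u).
\]
Thus $K_u=\C\tw{u-\bx}$.

\begin{lemma}\label{koszul}
\begin{enumerate}
\item For $g\in G$ there is a triangle
\[
F_G(u-x_g)[-1]\to F_{G\setminus g}(u)\to F_G(u).
\]
In particular, $F_G(u)$ is a Koszul complex with terms $E_{u-x_Q}[-|Q|]$ for $Q\subset N\setminus G$.
\item For $g\in G$, the sum $F_G(u)\oplus F_G(u-a_gx_g)[-1]$ is an extension of the $F_{G\setminus g}(u-jx_g)$ with $0\le j<a_g$.
\item For $G\subset G'$, the space $\Hom^*(F_G(u),F_{G'}(u'))$ has one basis element, of degree $|J|+2k$, for each expression
\[
u'=u+x_J-\sum_{g\in G}j_gx_g+kc
\]
with $J$ disjoint from $G'\cup(G+1)$ and $0\le j_g<a_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), take the cones of $x_g$ and $x_g^{a_g}$. The latter acts on $F_G(u)$ as $\partial w/\partial x_{g+1}$, hence by zero. For (3), use the Koszul factorization on the $x_j$ with $j\notin G$. On the support of $F_{G'}$, its only nonzero entries are $x_j$ for $j\in G'\setminus G$ and $x_g^{a_g}$ for $g\in G$. These form a regular sequence.
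\end{proof}

In particular, a nonzero morphism $E_u\to E_{u'}[j]$ raises $\lambda$ by an amount in $[0,\Lambda-1]$, modulo $\lambda(t)$. So the $E_u$ with $u\in\cF_1$ and $h(u)=0$, ordered by $\lambda$, form an exceptional collection. Let $\cR$ be the subcategory it generates.

\section{Removing two variables}\label{sec:remove}

In this section $n\ge2$. We compute the quotient $\D(w)/\cR$ and the functor $i^!$ of Lemma~\ref{glue}. Write $w=w_0+x^ay$. Put $w'=w_0+xy$, graded by $\tilde L/\Z t'$ with $t'=t+(a-1)x$.

\begin{proposition}\label{quotient}
There is a quotient functor $\pi'\colon\D(w)\to\D(w')$ with kernel $\cR$. Let $C$ be a bounded complex of $\tilde L$-graded free $\C[x_g:g\in N]$-modules whose terms are sums of shifts of $E_u$ with $u\in\cF_0$. Then $\pi'C\cong C$.
\end{proposition}

\begin{proof}
Adjoin variables of degrees $t$ and $t'$, denoted by the same letters, and consider $W=w_0+tx^ay$ and $W'=w_0+t'xy$. Let $\phi$ be the pullback along $t'\mapsto tx^{a-1}$. The objects $E_u$ and $C$ extend to both potentials, compatibly with $\phi$. For an interval $\Upsilon\subset\Z$, let $\cW_\Upsilon$ and $\cW'_\Upsilon$ consist of the factorizations of $W$ and $W'$ whose generators have $\lambda$-degrees in $\Upsilon$.

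The window theorem \cite{Seg11,HL15,BFK19} states the following. Let $\eta_\pm$ be the sum of $|\lambda|$ over the variables with $\pm\lambda>0$. If $|\Upsilon|=\eta_\pm$, the window restricts by an equivalence to the open set where these variables do not all vanish. If $|\Upsilon|\ge\eta_+$, then adding the next integer $j$ to $\Upsilon$ adds the generators $E_u$ with $\lambda(u)=j$.

On either critical locus, $x=0$ forces $x_j=0$ for $j\in P$. Likewise, vanishing of the auxiliary variable forces $x_g=0$ for $g\in N$. Both follow from the partial derivatives in descending order, as in \cite{FKK20b}. So the two open sets may be replaced by $\{x\ne0\}$ and by $\{t\ne0\}$, respectively $\{t'\ne0\}$.

Put $\eta=-\lambda(x_N)$, $D=-\lambda(t)$ and $D'=-\lambda(t')$. Then $D'=|\lambda(\cF_0)|$ and $0\le D'+\eta-\eta_+<D'$. Choose intervals $\Upsilon_0\subset\Upsilon'\subset\Upsilon$ with a common lower end, of lengths $\eta_+$, $D'+\eta$ and $D+\eta$, such that $\max\Upsilon'=\max\lambda(\cF_0)$. Then
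\[
\cW_\Upsilon\cong\D(w),\qquad\cW'_{\Upsilon'}\cong\D(w'),\qquad\phi\colon\cW'_{\Upsilon_0}\cong\cW_{\Upsilon_0},
\]
and $\Upsilon\setminus\Upsilon'=\lambda(\cF_1)$.

For $M\in\cW'_{\Upsilon'}$, let $H$ be its restriction to $\{x_j=0:j\in P\}$. Up to a fixed shift, $\Hom^*(E_u,M)$ is the cohomology of $H$ in degree $u$. If $\lambda(u)\in\Upsilon'\setminus\Upsilon_0$, the complexes computing $\Hom^*(E_u,M)$ and $\Hom^*(M,E_u)$ from $H$ involve only monomials with $|\lambda|<D'$. They contain no auxiliary variable, so $\phi$ preserves them. Hence $\phi\colon\cW'_{\Upsilon'}\cong\cW_{\Upsilon'}$.

The $E_u$ with $u\in\cF_1$ have no maps to this window. Thus $\D(w)=\tw{\Phi\D(w'),\cR}$, where $\Phi$ is induced by $\phi$. Let $\pi'$ be the left adjoint of $\Phi$.

The complex $H/t'$ has finite-length cohomology. It lies in $\lambda\le\max\Upsilon'$, and, being its own local cohomology, in $\lambda\ge\min\Upsilon'+\eta$. So it is supported in $\cF_0$. For $u\in\cF_0$, the maps
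\[
\operatorname*{colim}_kH_{u+kt'}\longleftarrow H_u\longrightarrow\bigoplus_{k\in\Z}(H/t')_{u+kt}
\]
are therefore quasi-isomorphisms. The outer terms compute $\Hom^*_{w'}(E_u,M)$ and $\Hom^*_w(E_u,\Phi M)$. The same natural maps are then isomorphisms for $C$, which proves the last claim.
\end{proof}

Since $w'=x(p^{a_p}+y)+\cdots$, Kn\"orrer periodicity applies. Let $\kappa$ be the equivalence followed by the twist $\tw{x+\sigma}$, and put $\pi=\kappa\pi'$. Loops of length two will be treated separately. In every other case the target is $\D(\bar w)$, where, after rescaling variables:
\begin{itemize}
\item for a loop, $\bar w$ is the loop in $p,x_2,\dots,x_{n-2}$ with exponents $a_pa_1,a_2,\dots,a_{n-2}$, and $\bar L=\tilde L/\Z t'$;
\item for a chain, $\bar w$ is the chain in $x_1,\dots,x_{n-2}$, and we also set $p=0$ in $\bar L$.
\end{itemize}
Bars denote the data of $\bar w$. In both cases $\bar y=p$ and $y=a_pp$ in $\bar L$.

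The image of $u\in\cF_0$ has digits $(u_p+a_pu_1,u_2,\dots,u_{n-2})$ for a loop and $(u_1,\dots,u_{n-2})$ for a chain. Exactly one of $n-1,n$ lies in $B(u)$. Hence
\begin{equation}\label{compare}
\bar h(u)=h(u)=h(u+(a-1)x),\qquad\bar f(u)=f(u)+1\qquad(u\in\cF_0).
\end{equation}
In particular, $\bar h=h$ on $\cF_0+t'$ as well. Restricting $F_G(u)$ to $p^{a_p}+y=0$ gives the following rules.
\begin{enumerate}
\item[(K1)] If $p\in G$, then $\kappa F_G(u)$ is an extension of objects $\bar F_{G\setminus p}(u+kp)[1]$ with $0\le k<a_p$. For a loop with $1\in G$, only $k=a_p-1$ occurs.
\item[(K2)] If $p,1\notin G$, then $\kappa F_G(u)=\bar F_G(u-p)\oplus\bar F_G(u+\sigma)[1]$ for a loop, and $\kappa F_G(u)=0$ for a chain.
\end{enumerate}

\begin{example}
The cubic \eqref{cubic} reduces to the loop with exponents $(4,2,2)$ and then to $x^9$. This splits the rank of $K_0(\D(w))$ as $32=16+8+8$.
\end{example}

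\begin{lemma}\label{adjoint}
For $u\in\cF_0$, the object $i^!E_u$ is an extension of objects $E_{u'}[\theta]$ with $u'\in\cF_1$ and $\theta\in\{0,1\}$, such that
\begin{enumerate}
\item $h(u')=h(u-x)+1$;
\item $h(u'-x_P)\ge h(u-\bx)+1$, and for a loop $h(u'-x_{P\setminus1})\ge f(u)+1$;
\item $h(u'-by)\ge h(u-by)+\theta-1$ for $0\le b<a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=u+y$. If $v$ is not in layer $0$, then $u$ is at the top of layer $0$, and $i^!E_u=0$ by Lemma~\ref{koszul}(3). So assume that $v$ is in layer $0$, with $h(v)=0$.

\emph{Step 1: passing to $w_0$.} Lift $\cR$ to the interval $\cF_1+t$ just below $\cF_0$. Morphisms among the $E$'s raise $\lambda$ by at most $\Lambda-1\le D'$. So the specializations $t=1$ and $t=0$ of $W$ both preserve the morphisms from this lift to itself and to $E_u$. We may therefore compute $i^!E_u$ among $\tilde L$-graded factorizations of $w_0$.

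There the objects $Y(z)=S/(x_g:g\in N)\tw z[n]$ are dual to the $E_z$: the space $\Hom^*(E_z,Y(z'))$ is $\C$ for $z=z'$ and zero for $\lambda(z)\ne\lambda(z')$. Suppose $\Hom^*(E_z,M)=0$ for all $z$ in or above $\cF_0$. Then the cone of $i^!M\to M$ has no minimal generators in or above $\cF_1+t$. So for such $M$, the factors $E_z[\theta]$ of $i^!M$ are counted by $\Hom^\theta(M,Y(z))$ with $z\in\cF_1+t$.

\emph{Step 2: a filtration of $E_u$.} For $g\in N$ and $1\le l\le a_g$, let $M_{g,l}(z)$ be the quotient of $S$ by $x_g^l$, the $x_j$ with $j\in P_{<g}$, and the $x_j$ with $j\in N_{>g}$. We twist it by $\tw{z-x_{P_{<g}}}$ and shift it by $[\,|N|+|P_{>g}|\,]$. Put $M_{n+1,1}(z)=E_z$.

The factorization $x_g^{a_g}\cdot x_{g+1}$ gives $M_{g+2,1}(z)\cong M_{g,a_g}(z)$. Also, $M_{g,l+l'}(z)$ is an extension of $M_{g,l}(z)$ and $M_{g,l'}(z+lx_g)$. Restricting Koszul factorizations as in Lemma~\ref{koszul} gives two facts.
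\begin{enumerate}
\item[(a)] If $\Hom^*(E_{z'},M_{g,l}(z))\ne0$, then
\[
0\le\lambda(z-z')\le(l-1)|\lambda(x_g)|+\lambda(x_{g-1}),
\]
where $\lambda(x_0)=0$.
\item[(b)] For $l<a_g$, the morphisms from $M_{g,l}(z)$ to the $Y$'s have a basis of maps to $Y(z+\theta lx_g-\sum_{j\in P_{>g}}k_jx_j)[\theta]$. Here $\theta\in\{0,1\}$, $k_j\ge0$, and $k_j<a_j$ for $j<n$.
\end{enumerate}

Start with $g=n-1$. At stage $g$ we have the object $M_{g,a_g}(v_{\le g}+\beta_{>g}-y)$, and $v_j=0$ for $j\in P_{>g}$. Split it into pieces of lengths $a_g-1-v_g$, $1$ and $v_g$. By (a), the first lies in $\cR^\perp$. By \eqref{tele}, the third is $M_{g,v_g}(v_{<g}+\alpha_{>g}+t)$. By Step 1 and (b), it contributes factors $E_{u'}[\theta]$ with
\begin{equation}\label{uprime}
u'=v_{<g}+\theta v_gx_g+\sum_{j\in P_{>g}}u'_jx_j,\qquad 0\le u'_j<a_j,\quad u'_n\ge1 .
\end{equation}

The middle piece lies in $\cR^\perp$ if $g=1$ or $v_{g-1}\ge1$, by (a). Otherwise it is the object of stage $g-2$, provided $g>2$. If $g=2$ and $v_1=0$, it is an extension of $Y(\beta-y)\in\cR^\perp$ and $Y(\beta-y-x_1)[-1]=Y(\alpha+t)[1]$. The morphisms among the $Y$'s are the monomials in the $x_j$, $j\in P$, with exponents as in (b). So this last piece contributes factors \eqref{uprime} with $g=0$ and $\theta=1$.

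\emph{Step 3: the inequalities.} We have $h(u')=0$ and $u-x+c=v+(a-1)x$, which gives (1).

Let $P'$ be $P$ or $P\setminus1$, and put $J=\{j\in P'\mid v_j=0\}$. The zero digits of $u'$ in $P'$ lie in $J\setminus n$, so $h(u'-x_{P'})\ge1-|J|$. Adding $\sum_{j\in J}m_j$ shows that $h(u-\bx)\le-|J|$ for $P'=P$, and that $h(v-\bx)\le-|J|$ for $P'=P\setminus1$. With \eqref{f}, this gives (2).

For (3), note that $h(u'-by)\ge-1$ and $h(u-by)\le0$. So we may assume that $w$ is a loop, $\theta=1$ and $b\ge1$. Then $u'\ge v_{\le g}$, and we apply \eqref{carry}. If $(q,\epsilon)=(0,0)$, then $h(u'-by)\ge0$. If $q=-1$, then $v-by+c\le\delta$ because $v_{g+1}=0$. If $(q,\epsilon)=(0,-1)$ or $g=0$, add $c=\sum_{P_{>g}}m_j-\sum_{N_{>g}}m_j$ to $u-by$; each coefficient is then less than the corresponding $a_i$. In the last two cases $h(u-by)\le-1$.
\end{proof}

\section{Construction of the silting object}\label{sec:construct}

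Adaptedness itself is not preserved by $\pi$. We first prove a statement with a parameter $b$ that is preserved, and then deduce adaptedness from it.

\subsection{The induction}

Let $b=0$ for a chain and $0\le b\le a_1-2$ for a loop. Put $P_b=P$ if $b=0$ and $P_b=P\setminus1$ otherwise. Define
\begin{gather*}
\tau(u)=h(u)+h(u-by),\qquad e(u)=f(u)+h(u-by),\\
d(u)=h(u-x_{P_b})+h(u-by).
\end{gather*}
Let $g\in N$, put $r=|N_{\ge g}|$, and let $v$ be an element of the box with $v_{\ge g}=\alpha_{\ge g}$. The associated \emph{corner object} is
\[
Z_{g,v}=F_{N_{\ge g}}(v-x_g)[\tau(v)-r].
\]
By \eqref{tele}, $v-x_g+t\equiv v_{<g}+\beta_{\ge g}-y$ modulo $c$. It follows that all the Koszul terms of $Z_{g,v}$ are indexed by $\cF_0-t$.

Let $\cP$ consist of the corner objects and the objects $K_u[\tau(u)]$ for $u\in L$. Call a silting object $T$ \emph{$b$-good} if $\cP\subset U_T$ and $E_u[e(u)]\in V_T$ for all $u$.

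\begin{lemma}\label{orth}
For $n\ge2$ and $u'\in\cF_1$ we have $\Hom^{<0}(\cP,E_{u'}[d(u')])=0$.
\end{lemma}

\begin{proof}
We claim that for $J\subset P$,
\begin{equation}\label{lip}
d(u')\le|J|+h(u'-x_{J\cup\{n\}})+h(u'-x_J-by).
\end{equation}
This is clear if $J\subset P_b$. Otherwise $w$ is an odd loop, $b\ge1$ and $1\in J$, and it suffices to show $d(u')\le d(u'-y)+1$. Now $h(z)>h(z-y)$ only if the first digit of $z$ is at most $0$. For $z=u'-by$ this requires $u'_1=b$. In that case $z=u'-x_{P_b}$ lies in $\cF$ or $\cF+t$, so its first digit is $b$ or $b+1$. Thus at most one term of $d$ drops, proving \eqref{lip}.

By Lemma~\ref{koszul}(3), inequality \eqref{lip} settles the objects $K_u[\tau(u)]$. It also settles the corner objects with $r=1$, since then $n\notin J$ and $h(v-p-x)=h(v)-1$.

If $r\ge2$, the targets allowed by Lemma~\ref{koszul}(3) have $\lambda$ between $\lambda(\beta-y)$ and $\lambda(\alpha_{<g})+|\lambda(x_g)|\le\lambda(\alpha_{<n})$. They lie in $\cF_0$, so there are no maps at all.
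\end{proof}

Put $\bar b=0$ for a chain. For a loop, put $\bar b=ba_p$ if $b\ge1$ and $\bar b=a_p-1$ if $b=0$, so that $1\le\bar b\le\bar a_1-2$. Below, $\bar T$ denotes a $\bar b$-good silting object of $\D(\bar w)$.

For a loop of length two we define $\bar T$ directly. Here $\kappa$ lands in the semisimple category of the reduced scheme $p^{a_1}+p=0$. Its simple objects are $C_j=\C\tw{jp}$ for $j\in\Z/(a_1-1)$, and $C_\infty=\C[p]/(p^{a_1-1}+1)$. We have
\begin{equation}\label{two}
\kappa E_{jp}=(C_j\oplus C_\infty)[1],\qquad\kappa K_{jp}=C_{j-1}\oplus C_j[1],
\end{equation}
and we take $\bar T=C_\infty\oplus\bigoplus_{0\le j<b}C_j[-1]\oplus\bigoplus_{b\le j\le a_1-2}C_j$.

\begin{lemma}\label{push}
For $n\ge2$ we have $\pi\cP\subset U_{\bar T}$. If $w$ is a chain or $b\ge1$, then also $\pi E_u[e(u)]\in V_{\bar T}$ for $u\in\cF_0$.
\end{lemma}

\begin{proof}
We leave loops of length two until the end.

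\emph{Corner objects.} Put $v^0=v-(a-1)x$ and assume $h(v)=0$. Apply Proposition~\ref{quotient} and (K1). If $r=1$, then $\pi Z_{g,v}$ is an extension of objects $\bar K_{v^0+kp}[\tau(v)]$ with $k\le a_p-2$. If $r\ge2$, it is an extension of objects $\bar Z_{g,v^0+kp}[\tau(v)-\bar\tau(v^0+kp)]$ with $0\le k\le a_p-1$, where $k=0$ if $g=1$.

In either case we need $\bar\tau(v^0+kp)\le\tau(v)$. The left side is at most $0$, so suppose that $\tau(v)=-1$. Then $w$ is a loop and $b\ge1$. Write $v_{\le n-2}-by=qc+s+\epsilon p$ as in \eqref{carry}.

If $q=0$, then $v-by\ge0$: when $\epsilon=-1$ we have $v-by=s-y+\sigma$ and $s_1\ge1$. Hence $q=-1$. If $r\ge2$, the digit $v_{n-2}=a_{n-2}-1$ does not borrow, so $\epsilon=0$. Thus $k+\epsilon\le a_p-1$ in all cases, and
\[
v^0+kp-by+c=s+(k+\epsilon)p\le\bar\delta .
\]
This gives $\bar\tau(v^0+kp)\le-1$.

\emph{Residue fields.} Let $u\in\cF$, and consider the Koszul terms $E_{u-x_Q}[-|Q|]$ of $K_u$. Say that $Q$ \emph{overflows} if $u-x_Q$ lies above layer $u_n$. The overflowing terms form a subcomplex. List each $Q$ in descending order, and group the terms by the shortest initial segment $Q_0$ that overflows.

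Put $g=\min Q_0$ and $z=u-x_{Q_0\setminus g}$. Since subtracting $x_g$ from $z$ changes the layer, $z$ has the digits of $\alpha$ in places $g,\dots,n-1$. So the subcomplex is an extension of objects
\begin{equation}\label{pieces}
F_{N_{\ge g}}(z-x_g)[-|Q_0|],\qquad |Q_0|\le r,\quad\tau(z)\le\tau(u).
\end{equation}
If $1\le u_n\le a-2$, then $\pi K_u=0$. If $u_n=a-1$, then $\pi$ kills all terms that do not overflow. After a shift by $[\tau(u)]$, the objects \eqref{pieces} are nonnegative shifts of corner objects, so we are done.

Now let $u\in\cF_0$, with $h(u)=0$. Put $C=K_u$ if $u-p\in\cF_0$, and $C=F_{\{p\}}(u)$ otherwise. Then $\pi K_u$ is the image under $\kappa$ of the quotient of $C$ by its overflowing terms. It is an extension of $\kappa C$ and of images of objects \eqref{pieces} shifted by $[1]$. Since $\tau(z+(a-1)x)\le\tau(z)+1$, the corner objects again account for the latter.

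It remains to show $\kappa C[\tau(u)]\in U_{\bar T}$. By (K1) and (K2), this follows from
\[
\bar\tau(u+\sigma)\le\tau(u)+1,\qquad\text{and}\qquad\bar\tau(u-p)\le\tau(u)\ \text{ if }u-p\in\cF_0 .
\]
The first is immediate from \eqref{compare} if $b=0$. Let $b\ge1$. If $u_1\le a_1-2$, then $\bar\tau(u+\sigma)\le0$ and $\tau(u)\ge-1$. If $u_1=a_1-1$, then $\bar\tau(u+\sigma)\le1$ and $\tau(u)=0$. For the second, $\bar\tau(u-p)\le\bar h(u)+\bar h(u-by)$. Since $u-p\in\cF_0$ and $b\le|\lambda(p)|$, the element $u-by$ lies in $\cF_0\cup(\cF_0+t')$, where $\bar h=h$.

\emph{The objects $E_u$.} We have $\bar h(u-by)\ge h(u-by)$. Indeed, $u-by$ lies either in $\cF_0\cup(\cF_0+t')$ or in $\cF_1$, where its digits are nonnegative. By \eqref{f} and \eqref{compare}, $\bar e(u+kp)\ge e(u)+1$ for $k\ge0$. Now use (K1).

\emph{Loops of length two.} Modulo $c$, the set $\cF_0$ consists of the $jp$ with $0\le j\le a_1-2$. On it, $\tau(jp)=-1$ for $j<b$, $\tau(jp)=0$ otherwise, and $e=\tau-1$. The only corner object maps to $C_{-1}\oplus C_\infty\in U_{\bar T}$. By \eqref{two}, $\kappa C[\tau(u)]\in U_{\bar T}$ and $\kappa E_u[e(u)]\in V_{\bar T}$. The rest of the argument is unchanged.
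\end{proof}

\begin{proposition}\label{good}
If $w$ is a chain, or a loop with $1\le b\le a_1-2$, then $\D(w)$ has a $b$-good silting object $T$. For $n=1$ we can arrange that $V_T=\{M\mid\Hom^{<0}(\cP,M)=0\}$.
\end{proposition}

\begin{proof}
For $n=0$ take $T=\C$. For $n=1$, the category $\D(w)$ is the derived category of a quiver of type $A$. So $\tw\cP^{\le}$ is a bounded aisle, and equals $U_T$ for a silting object $T$ \cite{KV88}. By Lemma~\ref{koszul}(3), we need $e(u)\le\tau(u)$ and $e(u+x)\le\tau(u)+1$. For a chain this holds because $e(u)=h(u-x)+h(u)$. For a loop $e=\tau$, and the two terms of $\tau$ jump at different places.

For $n\ge2$, the object $\bar T$ exists by induction. Apply Lemma~\ref{glue}(2) to the collection of the $E_u[d(u)]$, $u\in\cF_1$. Lemmas~\ref{orth} and~\ref{push} give $\cP\subset U_T$. For $u\in\cF_1$ we have $e(u)\le d(u)$ by \eqref{f}. For $u\in\cF_0$, the factors in Lemma~\ref{adjoint} satisfy $d(u')\ge e(u)+\theta$. Together with Lemma~\ref{push}, this gives $E_u[e(u)]\in V_T$ in both cases.
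\end{proof}

\subsection{Adaptedness}

From now on $b=0$, so that $\tau=2h$. Put
\[
V^+=\{M\mid\Hom^{<0}(K_u,M)=0\text{ whenever }h(u)\le0\}.
\]
Let $\cF_2$ consist of the $u$ in the box with $h(u)=0$ and $u_j\ge1$ for all $j\in P$. On it $d=0$. Let $\cR_2$ be generated by the $E_u$ with $u\in\cF_2$. For such $u$, put $S_u=F_G(u)$ with $G=\{g\in N\mid u_g=0\}$. We modify the collection in $\cR$ so that the $S_u$ become simple.

\begin{lemma}\label{simple}
Let $n\ge2$. The $S_u$ are the simple objects of a bounded t-structure on $\cR_2$ with coaisle $\tw{E_u:u\in\cF_2}^{\ge}$. The $E_u$ with $u\in\cF_2$ extend, by objects of $\cR_2^\perp$, to a full exceptional collection $\nabla\subset V^+$ of $\cR$, such that $E_u[d(u)]\in\tw\nabla^{\ge}$ for all $u\in\cF_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{koszul}(1), the $S_u$ generate $\cR_2$ and lie in $\tw{E_u:u\in\cF_2}^{\ge}$. By Lemma~\ref{orth}, they lie in $V^+$.

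The fibre of $K_u\to S_u$ is an extension of objects $F_{G'}(u-x_g)[-1]$ with $g\in G'$ and $u_g=0$. By Lemma~\ref{koszul}(2), these are summands of extensions of objects $K_z$ with $z\le u+(a_g-1)x_g$, and so $h(z)\le0$. For $M\in V^+$ it follows that $\Hom^{<0}(S_u,M)=0$ and that $\Hom(S_u,M)\to\Hom(K_u,M)$ is injective.

For $h(z)=0$, Lemma~\ref{koszul}(3) shows that $\Hom(K_z,S_u)$ is $\C$ if $z=u$ and zero otherwise. Hence the only morphisms of degree $\le0$ among the $S_u$ are scalars, and their extensions form the heart of a bounded t-structure on $\cR_2$. Its coaisle contains $V^+\cap\cR_2$, so it is the one stated.

The same facts show that the cone of a nonzero map from $S_u$ to $M\in V^+$ lies in $V^+$. Let $M_2\to M$ be the universal map from $\cR_2$. Then $M_2$ is in the coaisle. Removing the simple subobjects of $H^0(M_2)$ one at a time, we find that the cone of $M_2\to M$ lies in $V^+$. Apply this to the remaining objects $E_u[d(u)]$. Their cones form an exceptional collection, because they are the images of an exceptional collection modulo a subcollection.
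\end{proof}

\begin{proposition}\label{adapted}
For a chain or loop with all $a_i\ge2$, the category $\D(w)$ has an adapted silting object.
\end{proposition}

\begin{proof}
For $n=1$, regard $w$ as a chain $x^a$. Take the t-structure with simple objects $\C\tw{jx}$, $0\le j\le a-2$. Its silting object is adapted, since $\C\tw{(a-1)x}=(R/x^{a-1})[-1]$.

Let $n\ge2$. Apply Lemma~\ref{glue}(2) to $\bar T$ and the collection $\nabla$ of Lemma~\ref{simple}, and take $T$ basic. Since $\nabla\subset V^+$, Lemma~\ref{push} gives $K_u[2h(u)]\in U_T$. This is the required upper bound.

Suppose $h(u-\bx)=h(u)=0$. Then all digits of $u$ are positive, since otherwise adding one $m_j$ shows $h(u-\bx)<0$. So $K_u=S_u$ lies in $U_T\cap V_T$. By Lemma~\ref{simple}, the fibre of any nonzero map $T\to S_u$ lies in $U_T$. Thus every nonzero element generates the $\operatorname{End}(T)$-module $\Hom(T,S_u)$. This module is therefore simple, and hence one-dimensional.

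It remains to show that $K_z[1]\in V_T$ when $h(z-\bx)\ge0$ and $h(z)\ge1$. The Koszul terms of $K_z[1]$ are $E_u[1-\nu]$, where $u=z-x_Q$ and $\nu=|Q|$. We have
\begin{equation}\label{hyp}
h(u-x_J)\ge0\ \text{ if }J\cap Q=\emptyset,\qquad h(u+x_J-\bx)\ge|J|-\nu\ \text{ if }J\subset Q .
\end{equation}
If $u\in\cF_1$, then $d(u)=h(u-x_P)+h(u)\ge1-\nu$. If $u\in\cF_0$, Lemma~\ref{adjoint} gives $d(u')\ge2-\nu$. Hence $i^!K_z[1]\in\tw\nabla^{\ge}$.

We now show that $\pi K_z[1]\in V_{\bar T}$. Only the terms with $u\in\cF_0$ matter. By (K1), such a term maps into $V_{\bar T}$ if $\bar e(u+kp)\ge2-\nu$ for the relevant $k$. We will use
\begin{equation}\label{last}
\bar e(u+kp)\ge f(u)+1+\bar h(u+kp-\sigma),\qquad f(u)\ge-\nu ,
\end{equation}
together with $h(u-x-y)=h(u)-1$, which follows from \eqref{compare}.

\emph{Chains.} Here $y=0$, so $h(u)\ge1$ by \eqref{hyp}. As $p=0$ in \(\bar L\), inequality \eqref{last} suffices.

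\emph{Loops of even length.} Only $kp=\sigma$ occurs. If $h(u)\ge1$, we are done by \eqref{last} or \eqref{two}. Otherwise $h(u)=0$, and \eqref{hyp} forces $1\in Q$. The element $v=u+y$ of layer $0$ has $h(v)=h(u-x)+1\ge1$. So $u_1=a_1-1$ and $v_1=0$, which excludes $n=2$. We need $\bar f(u+\sigma)\ge2-\nu$.

If $u_p\ge1$, then $v_p\ge1$, because the carry can only raise this digit. So in $\bar L$, the element $u+\sigma=v-p$ differs from $v$ only in its first digit, and
\[
\bar f(u+\sigma)=f(v)+1\ge h(u+y-\bx)+1\ge2-\nu .
\]
If $u_p=0$, then $h(u-x-p)<0$, so $p\in Q$. The digit strings of $u$ and $u+p$ have equally many borrows. Hence $f(u)\ge h(u+p-\bx)\ge1-\nu$, which suffices.

\emph{Loops of odd length.} Here $1\in P$, so $h(u)\ge1$. By \eqref{last}, a term maps into $V_{\bar T}$ as soon as
\[
\bar h(u-\sigma)=h(u),\qquad\text{or}\qquad h(u)\ge2,\qquad\text{or}\qquad f(u)\ge1-\nu .
\]
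The first holds if $u_1\ge1$, or if $u_1=0$ and $u_p=a_p-1$. If $u$ is extra, adding $\sum_{j\in P}m_j$ gives $h(u-\bx)\le f(u)-1$, so the third holds. Three cases remain, all with $u_1=0$ and $u_p\le a_p-2$.

(i) Suppose that $p\in Q$ or $u_p\ge1$. Filter the Koszul complex by $Q\setminus p$. Our term belongs to a two-term piece whose terms are both in $\cF_0$. Let $u$ and $\nu$ now refer to its term with $p\notin Q$, so that $u_p\ge1$ and the piece is $F_{N\setminus p}(u)[1-\nu]$. By (K2), its image is
\[
\bar E_{u-p}[1-\nu]\oplus\bar E_{u+\sigma}[2-\nu].
\]
The second summand is covered by \eqref{last}. For the first, $\bar f(u-p)=f(u)+1\ge1-\nu$ and $\bar h(u-p-\sigma)\ge h(u)-1\ge0$.

(ii) Suppose that $p\notin Q$, $u_p=0$ and $n\ge5$. Adding $m_1+m_p$ shows that $h(u-x-p-y-x_2)\le h(u)-2$. If $u_2\le a_2-2$, the same holds without $x_2$. So \eqref{hyp} gives $h(u)\ge2$, unless $2\in Q$ and $u_2=a_2-1$. In that case $2\notin B(u)$, and the proof of \eqref{f} gives $f(u)\ge h(u+x_2-\bx)\ge1-\nu$.

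(iii) Suppose that $p\notin Q$, $u_p=0$ and $n=3$. Then $\nu=0$, and we may assume $u=c$. The image of the term is the module $M=\C[p]/(p^{a_p})\tw{-p}$. Up to twists by $c$, the only morphisms to $M$ from residue fields are $\bar K_\sigma\to M$ and $\bar K_{-p}\to M[1]$. Since $\bar\tau(\sigma)=0$ and $\bar\tau(-p)=-1$, we have $\Hom^{<0}(\bar\cP,M)=0$. So $M\in V_{\bar T}$ by the last sentence of Proposition~\ref{good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Propositions~\ref{adapted}, \ref{atoms} and~\ref{tobundle}.
\end{proof}

\begin{remark}
For the cubic \eqref{cubic} we have $L=\Z\times\Z/11$, $c=(3,0)$ and $\delta=\bx=(5,0)$. The line bundles of Proposition~\ref{tobundle} are the $\mathcal O(m)$ with $m+(2,0)\ge0$ and $m\not\ge0$. By \cite[Lemma 4.1]{FKK20a}, there are $1+5+10+6+1=23$ of them. That paper also shows that a tilting bundle must have $54$ distinct indecomposable summands, of which at most $24$ can be line bundles. Our bundle thus comes within one of their bound, and has at least $30$ summands of higher rank.
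\end{remark}

\end{document}
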